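\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Polyakov formulas for cusps and horns in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Polyakov formula for the zeta-regularized determinant of the Laplacian to singular points of angle zero: outward cusps on the boundary and metric horns in the interior. For conformal factors that are smooth up to the singular points, we prove variational and integrated formulas for all angles $\gamma\ge0$. At a cusp, the corner term is replaced by a residue involving derivatives of the conformal factor. We then allow conformal factors that open a cusp or a horn to any positive angle, and we determine all constants. For example, the crescent between tangent circles of radii $R_2<R_1$ has determinant $(R_2/R_1)^{1/3}$. Our one hypothesis on a smooth cusp, that its sides have contact of finite order, is shown to be necessary for the determinant to exist.
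\end{abstract}

\maketitle

\section{Introduction}

The determinant of the Laplacian gives the partition function of a free scalar field. Its response to a conformal change of metric on a surface was found by Polyakov \cite{Pol}, and by Alvarez \cite{Alv} in the presence of a boundary. This formula underlies the extremal results of Osgood, Phillips and Sarnak \cite{OPS} and most explicit computations of determinants in two dimensions.

Singular points add terms to the formula. Aldana, Kirsten and Rowlett \cite{AKR} proved that, under a smooth change $g\mapsto e^{2\varphi}g$, a corner $p$ of angle $\gamma\in(0,2\pi)$ adds $\varphi(p)(\pi^2-\gamma^2)/(12\pi\gamma)$ to $-\log\det\Delta$, and they proved the analogous result for cone points. This term has no limit as $\gamma\to0$. Yet zero angles occur in any domain bounded by tangent circles and in every ideal hyperbolic polygon. Here we find the formula at angle zero.

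\subsection{Geometric setting}

\begin{defn}\label{def:sing}
Let $\mathbf M$ be a compact connected topological surface, possibly with boundary, and let $P\subset\mathbf M$ be finite. Let $g$ be a metric on $M=\mathbf M\setminus P$, smooth up to the boundary. We call $(M,g)$ a \emph{singular surface} if each $p\in P$ is of one of the following kinds.
\begin{enumerate}
\item The point $p$ is interior, and near it $g=dr^2+r^{2k}\omega(r)$ on $(0,r_0)\times\mathbb S^1$. Here $k\ge1$ is real and $\omega(r)$, $r\in[0,r_0)$, is a smooth family of metrics on $\mathbb S^1$. Let $\ell(r)$ be the length of the circle at $r$. If $k=1$, then $p$ is a \emph{cone point} of angle $\gamma=\ell'(0)$. If $k>1$, it is a \emph{horn} of order $k$.
\item The point $p$ is on the boundary, and near it $M$ is the region $\theta_-(r)\le\theta\le\theta_+(r)$ in geodesic polar coordinates, with $\theta\in\R$, about a point of a smooth surface. The functions $\theta_\pm$ are smooth on $[0,r_0)$, and $\theta_-<\theta_+$ for $r>0$. If $\gamma=\theta_+(0)-\theta_-(0)$ is positive, then $p$ is a \emph{corner} of angle $\gamma$. If $\gamma=0$, it is a \emph{cusp}.
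\end{enumerate}
At a cusp we use $r$ instead for the arc length from $p$ along one side. The \emph{width} $w(r)$ is the distance to the other side along the normal geodesic. It is smooth up to $r=0$, and its order of vanishing $k\in\{2,3,\dots,\infty\}$ is the \emph{order} of the cusp.

A smooth function $\varphi$ on $M$ is \emph{smooth up to $P$} if it has the following form near each $p$. In case (1), $\varphi=\varphi_0(r)+r^k\varphi_1(r,\theta)$ with $\varphi_0,\varphi_1$ smooth up to $r=0$. In case (2), $\varphi$ comes from a smooth function on the ambient surface, and at a cusp $\varphi_0(r)$ denotes its restriction to the chosen side.
\end{defn}

Inward cusps and tips of slits are corners of angle $2\pi$. To compare metrics with different singularities we need a second, conformal, description.

Let $\Sigma$ be a compact connected surface with a conformal structure, let $P\subset\Sigma$ be finite, and put $M=\Sigma\setminus P$. Fix conformal coordinates $z=x+iy$ that identify disjoint punctured neighborhoods of the points $p\in P$ with \emph{ends} $[0,\infty)\times Y_p$. Here $Y_p=[0,\pi]$ if $p\in\pa\Sigma$, and $Y_p=\R/2\pi\Z$ otherwise. For a function on an end, a bound $O(e^{-\delta x})$ or $O(x^{-1-\delta})$ is always meant to hold for all derivatives as well.

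\begin{defn}\label{def:adm}
A smooth conformal metric $g$ on $M$ is \emph{admissible} if on each end $g=e^{2\sigma_0(x)+2\rho(x,y)}|dz|^2$, where the \emph{profile} $\sigma_0$ is smooth on $[0,\infty)$, $\rho=O(\ee(x))$, and one of the following holds for some $\delta>0$.
\begin{itemize}
\item[(C)] $\sigma_0=c-\alpha x$ with $\alpha>0$, and $\ee(x)=e^{-\delta x}$.
\item[(Z)] $\sigma_0^{(j)}=O(x^{-j})$ for $j\ge1$, $\sigma_0\le-\delta\log x$ for large $x$, and $\ee(x)=x^{-1-\delta}$. Moreover,
\[
W(s)=\int_0^\infty e^{2s\sigma_0(x)}\,dx
\]
continues meromorphically to $\Rea s>-\delta$, with $W(s)=W_{-1}s^{-1}+W_0+O(s)$ at $0$. We set $\alpha=0$.
\end{itemize}
At an interior point of type (Z) we also require that $r=\int_x^\infty e^{\sigma_0}$ be finite, and that for some $k>1$ the function $e^{\sigma_0}/r^k$ be smooth in $r$ up to $r=0$, with value $a>0$ there. At an interior point of type (C) we set $k=1$ and $a=\alpha$.
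\end{defn}

A metric that is smooth on $\Sigma$ is admissible, with $\alpha=1$ at every end. A singular surface whose cusps have finite order is admissible by Proposition \ref{prop:normal}. So is an ideal hyperbolic polygon, for which $\sigma_0=-\log(x+x_0)$.

\subsection{The zeta regularized determinant of the Laplace operator}

Let $\Delta_g\ge0$ be the Friedrichs extension of the Laplacian from smooth functions with compact support in the interior of $M$. Thus the boundary condition is the Dirichlet condition. The spectrum is discrete (Lemma \ref{lem:poly}), and we set
\[
\zeta_g(s)=\sum_{\lambda_j>0}\lambda_j^{-s},\qquad \det\Delta_g=e^{-\zeta_g'(0)} .
\]
A function defined for large $\Rea s$ will be called \emph{regular} if it continues meromorphically to a half-plane $\Rea s>-\eta$, $\eta>0$, without a pole at $0$.

For positive angles much is known. The corner term was computed formally by Dowker \cite{Dow} and proved in \cite{AKR}, using the heat kernel construction of \cite{NRS}. Krusell \cite{Kr} extended it to all $\gamma>0$. Kalvin \cite{K1} compared conformal metrics with different interior cone angles. In \cite{K2} he expressed the determinant of a constant curvature surface with geodesic polygonal boundary in terms of that of its double.

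At angle zero, Stewartson and Waechter \cite{SW} observed that a cusp brings new fractional powers of $t$ into the heat trace. Heat traces of unbounded horn-shaped regions were studied by van den Berg \cite{vdB}. Spreafico \cite{Sp2} studied Hodge theory and analytic torsion for warped product horns. We are not aware of an earlier Polyakov formula at a cusp or at a horn.

\subsection{Main results}

Let $A_g$ be the area, $\kappa_g$ the geodesic curvature of the boundary, and $n$ the outer unit normal. The classical part of the formula is
\[
\cP_g(\varphi)=\frac1{12\pi}\int_M\big(|\nabla\varphi|_g^2+\varphi\Scal_g\big)dA_g+\int_{\pa M}\Big(\frac{\varphi\kappa_g}{6\pi}+\frac{\pa_n\varphi}{4\pi}\Big)ds_g .
\]
It is convenient to put
\[
\cD(g)=-\log\det\Delta_g\ \text{ if }\pa M\ne\emptyset,\qquad
\cD(g)=-\log\frac{\det\Delta_g}{A_g}\ \text{ if }\pa M=\emptyset .
\]
We write $\Res f$ for the coefficient of $r^{-1}$ in the expansion of $f(r)$ at $r=0$.

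\begin{theorem}\label{t:smooth}
Let $(M,g)$ be a singular surface whose cusps have finite order, and let $\varphi$ be smooth up to $P$. Then the zeta functions of $g$ and $e^{2\varphi}g$ are regular, and we have the integrated Polyakov formula
\begin{equation}\label{eq:int}
\cD(e^{2\varphi}g)-\cD(g)=\cP_g(\varphi)+\sum_{p\in P}c_p(\varphi),
\end{equation}
where
\[
c_p(\varphi)=\begin{cases}
\dfrac{\pi}{12k}\Res\dfrac{\varphi_0}{w}&\text{at a cusp of order }k,\\[2.2ex]
\dfrac{\pi}{3k}\Res\dfrac{\varphi_0}{\ell}-\dfrac{k-1}{2}\,\varphi(p)&\text{at a horn of order }k,\\[2.2ex]
\dfrac{\pi^2-\gamma^2}{12\pi\gamma}\,\varphi(p)&\text{at a corner of angle }\gamma,\\[2.2ex]
\dfrac{(2\pi)^2-\gamma^2}{12\pi\gamma}\,\varphi(p)&\text{at a cone point of angle }\gamma.
\end{cases}
\]
If $\varphi_u$ is a smooth family of such functions, $h_u=e^{2\varphi_u}g$ and $\dot\varphi=\pa_u\varphi_u$, then we have the variational Polyakov formula
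\[
\pa_u\cD(h_u)=\frac1{12\pi}\int_M\dot\varphi\Scal_{h_u}dA_{h_u}+\int_{\pa M}\Big(\frac{\dot\varphi\kappa_{h_u}}{6\pi}+\frac{\pa_n\dot\varphi}{4\pi}\Big)ds_{h_u}+\sum_{p\in P}c_p(\dot\varphi).
\]
\end{theorem}

\begin{remark}
When all angles lie in $(0,2\pi)$, these are the three Polyakov formulas for smooth conformal factors in \cite[\S1.3]{AKR}. A cusp of order $k$ sees $k-1$ derivatives of $\varphi$. For instance, if $w=w_2r^2+w_3r^3+\cdots$, then
\[
c_p(\varphi)=\frac{\pi}{24}\Big(\frac{\varphi_0'(0)}{w_2}-\frac{w_3\,\varphi(p)}{w_2^2}\Big).
\]
Taking $\varphi$ constant in \eqref{eq:int} gives $\zeta_g(0)+\dim\ker\Delta_g=\frac12\cP_g(1)+\frac12\sum_pc_p(1)$.
\end{remark}

The assumption of finite order cannot be removed.

\begin{theorem}\label{t:sharp}
Let $\Omega$ be a relatively compact domain in a smooth surface, bounded by finitely many smooth arcs that meet only at their endpoints, with interior angles in $[0,2\pi]$. Then $\zeta_\Omega$ is regular if and only if every cusp of $\Omega$ has finite order. If some cusp has infinite order, then $\zeta_\Omega$ continues meromorphically to $\Rea s>\frac12$, but not to any neighborhood of $s=\frac12$.
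\end{theorem}

Next we drop the smoothness of the conformal factor. Fix a conformal metric $\hat g$ on $M$ that equals $|dz|^2$ on the ends, and let $M_X$ be $M$ with the parts $x>X$ of the ends removed. For an admissible metric $g=e^{2\sigma}\hat g$, let $\cP^X_{\hat g}(\sigma)$ be $\cP_{\hat g}(\sigma)$ with the integrals restricted to $M_X$ and $\pa M\cap M_X$. Define
\[
S(g)=\lim_{X\to\infty}\Big(\cP^X_{\hat g}(\sigma)-\frac{X}{12\pi}\sum_{p\in P}\alpha_p^2|Y_p|\Big).
\]
The limit exists by Definition \ref{def:adm}. Let $\zeta_R$ be the Riemann zeta function, and let $\zeta_B(s;\alpha)=\sum_{m,n\ge0}(\alpha m+n+1)^{-s}$ be the Barnes zeta function. To a profile we attach the number
\[
\beta=\begin{cases}
\dfrac{c-\log2}{12}\Big(\alpha+\dfrac1\alpha\Big)+\zeta_B'(0;\alpha)-\dfrac{\alpha}{24}+\dfrac{\log2\pi}{4}&\text{in case (C)},\\[2ex]
\dfrac{W_0}{12}+\Big(\dfrac{1-\log2}{6}-2\zeta_R'(-1)\Big)W_{-1}&\text{in case (Z)}.
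\end{cases}
\]
Put $B_p(g)=\beta$ at a boundary point. At an interior point put
\[
B_p(g)=2\beta+\log\big(2^\nu\,\Gamma(\nu+1)\big)+\tfrac12\log a,\qquad \nu=\tfrac{k-1}2 .
\]

\begin{theorem}\label{t:general}
The zeta function of every admissible metric is regular. For any two admissible metrics $g$ and $h$ on $M$,
\[
\cD(h)-\cD(g)=S(h)-S(g)+\sum_{p\in P}\big(B_p(h)-B_p(g)\big).
\]
\end{theorem}

We may take $g$ smooth on $\Sigma$. So the determinant of a simply connected domain with cusps is given, with no unknown constant, by its Riemann map. Here is an example.

\begin{cor}\label{c:crescent}
The plane region between two internally tangent circles of radii $R_2<R_1$ has $\det\Delta=(R_2/R_1)^{1/3}$.
\end{cor}

\begin{remark}
For interior ends of type (C), Theorem \ref{t:general} is a form of the comparison formula of \cite{K1}. Our contribution is the type (Z). We use the Brownian loop measure of Lawler and Werner \cite{LW}. Its relation to determinants, including the use of loops that meet two disjoint sets, is due to Dub\'edat \cite{Dub} and to Ang, Park, Pfeffer and Sheffield \cite{APPS}. As in \cite[\S3]{AKR} and \cite[\S2]{K2}, we split a rotationally symmetric disk into two sectors and a radial operator.
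\end{remark}

\subsection{Organization}
In \S\ref{s:model} we compute the determinant of a single end. In \S\ref{s:pol} we transfer this computation to a surface, and prove Theorems \ref{t:general} and \ref{t:smooth} and Corollary \ref{c:crescent}. Theorem \ref{t:sharp} is proved in \S\ref{s:sharp}. Appendix \ref{s:app} constructs conformal coordinates at the singular points.

\section{The determinant on finite cusps and finite horns}\label{s:model}

\subsection{Brownian loops}
Let $g=e^{2\sigma}\hat g$ be metrics on a surface, and write $H$ for heat kernels. Consider the diffusion generated by $-\Delta_{\hat g}$, killed at the boundary. Let $\mathbb P^\tau_q$ be the measure on its bridges $\xi$ from $q$ to $q$ of duration $\tau$, with total mass $H_{\hat g}(\tau,q,q)$. The loop measure and the $g$-duration of a loop are
\[
\mu=\iint\mathbb P^\tau_q\,\frac{d\tau}{\tau}\,dA_{\hat g}(q),\qquad T_g=\int_0^\tau e^{2\sigma(\xi_u)}du .
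\]
Let $V\ge0$ be smooth with compact support, and put $L_V=\int_0^\tau(Ve^{2\sigma})(\xi_u)\,du$. For an open set $U$ and a Borel function $F\ge0$, the conformal invariance of the loop measure takes the form
\begin{equation}\label{eq:loop}
\int_{\xi\subset U}F(T_g)\,e^{-L_V}d\mu=\int_0^\infty F(t)\Tr e^{-t(\Delta_{U,g}+V)}\,\frac{dt}t .
\end{equation}
To see this, let $U$ be relatively compact and $F(t)=t^2e^{-\lambda t}$. By the Feynman--Kac formula, the left side is the trace of $\big((\Delta_{U,\hat g}+(V+\lambda)e^{2\sigma})^{-1}e^{2\sigma}\big)^2$. This operator is $(\Delta_{U,g}+V+\lambda)^{-2}$, whose trace is the right side. Uniqueness of Laplace transforms and monotone convergence give the general case.

\subsection{The half-strip and the half-cylinder}

\begin{prop}\label{prop:model}
Let $\sigma_0$ be a profile as in Definition \ref{def:adm}. Give $Q=(0,\infty)\times Y_p$ the metric $e^{2\sigma_0(x)}|dz|^2$ and the Dirichlet condition. Then $\zeta_Q$ is regular. For the half-strip,
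\begin{equation}\label{eq:strip}
\zeta_Q'(0)=\frac{\log2\pi+\sigma_0(0)-\sigma_0'(0)}4+\frac1{12}\int_0^\infty(\sigma_0'^2-\alpha^2)\,dx+B_p .
\end{equation}
For the half-cylinder,
\begin{equation}\label{eq:cyl}
\zeta_Q'(0)=-\frac{\sigma_0'(0)}2+\frac1{6}\int_0^\infty(\sigma_0'^2-\alpha^2)\,dx+B_p .
\end{equation}
\end{prop}

\begin{proof}
\emph{The half-strip of type (C).} Here $Q$ is a flat sector of angle $\pi\alpha$ and radius $e^c/\alpha$. For radius one and any $\alpha>0$, the zeta function is regular, $\zeta(0)=\frac18+\frac1{24}(\alpha+\frac1\alpha)$, and
\[
\zeta'(0)=\frac1{12}\Big(\alpha+\frac1\alpha\Big)\log\frac\alpha2+\frac{\log\alpha}4+\frac{\log2\pi}2+\frac{5\alpha}{24}+\zeta_B'(0;\alpha);
\]
see \cite{BKD}, \cite{Sp1} and \cite[\S3]{AKR}. Rescaling adds $2(c-\log\alpha)\zeta(0)$, which gives \eqref{eq:strip}.

\emph{The half-strip of type (Z).} Write $\sigma$ for $\sigma_0$, and apply \eqref{eq:loop} with $\hat g=|dz|^2$ and $V=0$. Integrating out the $y$-component of the loop gives the factor $\Theta(\tau)=\sum_{n\ge1}e^{-n^2\tau}$, which satisfies $\Theta(\tau)\le C\tau^{-1/2}e^{-\tau/2}$. The $x$-component is $X_u=x+\sqrt\tau\,b_u$, $0\le u\le1$, where $b$ is a Brownian bridge with $\mathbb Eb_u^2=2u(1-u)$. Let $\langle\cdot\rangle$ and $\Var$ denote mean and variance with respect to $u\in[0,1]$, and put
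\[
d\mathfrak m=1_{\{\min X>0\}}\frac{\Theta(\tau)}{\sqrt{4\pi\tau}}\,\frac{d\tau}\tau\,dx\,d\mathbb P(b).
\]
Then $\Gamma(s)\zeta_Q(s)=\int\tau^s\langle e^{2\sigma(X)}\rangle^s\,d\mathfrak m=I(s)+J(s)$, where
\[
I(s)=\int\tau^s\langle e^{2s\sigma(X)}\rangle\,d\mathfrak m,\qquad
J(s)=\int\tau^s\Big(\langle e^{2\sigma(X)}\rangle^s-\langle e^{2s\sigma(X)}\rangle\Big)d\mathfrak m .
\]
By the Chapman--Kolmogorov equation and the method of images,
\[
I(s)=\int_0^\infty\!\!\int_0^\infty\tau^{s-1}\frac{\Theta(\tau)}{\sqrt{4\pi\tau}}\big(1-e^{-x^2/\tau}\big)e^{2s\sigma(x)}\,dx\,d\tau .
\]
This is finite for large real $s$. By Jensen's inequality, so is $\zeta_Q(s)$.

Since $\sigma$ is bounded above and $\sigma'=O(1/x)$, we can fix $\eta\in(0,\frac12)$ such that $|e^{2s\sigma(x)}|\le C(1+x)^{1/2}$ for $\Rea s>-\eta$. All estimates below are locally uniform in this half-plane, and $\mathcal H$ denotes various functions holomorphic in it. Put
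\[
\Lambda(s)=\int_0^\infty\tau^{s-1}\frac{\Theta(\tau)}{\sqrt{4\pi\tau}}\,d\tau=\frac{\Gamma(s-\frac12)\zeta_R(2s-1)}{2\sqrt\pi}.
\]
In the term of $I$ that contains $e^{-x^2/\tau}$, we insert
\[
e^{2s\sigma(x)}=e^{2s\sigma(0)}\big(1+2s\sigma'(0)x\big)+O\big(|s|x^2(1+x)^{1/2}\big).
\]
The integral of the error converges for $\Rea s>-\eta$, so
\begin{equation}\label{eq:I}
I(s)=\Lambda(s)W(s)-e^{2s\sigma(0)}\Big(\tfrac14\Gamma(s)\zeta_R(2s)+s\sigma'(0)\Lambda(s+1)\Big)+s\mathcal H(s).
\end{equation}

To treat $J$, put $v_u=\sigma(X_u)-\sigma(x)$ and $m=\sqrt\tau\max|b|$. On the event $\min X>0$, the ratio $(1+X_u)/(1+x)$ lies between $(1+m)^{-1}$ and $1+m$. The bounds on $\sigma'$ and $\sigma''$ therefore give
\begin{gather*}
\|v\|_\infty\le C\log(1+m),\qquad \|v\|_\infty\le\frac{Cm(1+m)}{1+x},\\
\|v-\sigma'(x)\sqrt\tau\,b\|_\infty\le\frac{Cm^2(1+m)^2}{(1+x)^2}.
\end{gather*}
Apply Taylor's formula to $\lambda\mapsto\langle e^{2\lambda v}\rangle^s-\langle e^{2\lambda sv}\rangle$. The terms of order zero and one cancel, and we obtain
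\begin{align*}
\langle e^{2v}\rangle^s-\langle e^{2sv}\rangle&=2s(1-s)\Var v+O\big(|s|\,\|v\|_\infty^3e^{C\|v\|_\infty}\big)\\
&=2s(1-s)\sigma'(x)^2\tau\Var b+O\Big(\frac{|s|\,m^3(1+m)^C}{(1+x)^3}\Big).
\end{align*}
We multiply by $\tau^se^{2s\sigma(x)}$ and integrate. Since $\mathbb E\,m^3(1+m)^C\le C\tau^{3/2}(1+\tau)^C$, the error contributes $s\mathcal H(s)$.

In the main term we may drop the indicator $1_{\{\min X>0\}}$. Indeed, it can vanish only when $x\le m$, and $\tau\Var b\le m^2$. After integration in $x$, the error is again $O(|s|m^3)$. Finally, $\mathbb E\Var b=\frac13-\frac16=\frac16$. Hence
\begin{equation}\label{eq:J}
J(s)=\tfrac13s(1-s)\Lambda(s+1)\int_0^\infty\sigma'^2e^{2s\sigma}\,dx+s\mathcal H(s).
\end{equation}
As $s\to0$ we have $s\Lambda(s+1)\to\frac14$ and
\[
\frac{\Lambda(s)}{\Gamma(s)}=\frac s{12}+\Big(\frac{1-\log2}6-2\zeta_R'(-1)\Big)s^2+O(s^3).
\]
Dividing \eqref{eq:I} and \eqref{eq:J} by $\Gamma(s)$ shows that $\zeta_Q$ is regular and gives \eqref{eq:strip}.

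\emph{The half-cylinder.} Write the metric as $dr^2+f(r)^2dy^2$, $0<r<R$, so that $f=e^{\sigma_0}\sim ar^k$. By Fourier decomposition in $y$, the spectrum consists of two copies of that of the half-strip, together with that of $L=-f^{-1}\pa_rf\pa_r$. The determinant of $L$ is given by a theorem of Lesch \cite{Les}. We include the short argument for our case.

Let $u(r,\lambda)$ solve $(fu')'=\lambda fu$ with $u(0,\lambda)=1$. The other solutions have infinite energy, because $\int_0dr/f=\infty$. The function $u(R,\cdot)$ is entire of order $\frac12$, equals $1$ at $0$, and has simple zeros at the negatives of the eigenvalues $\lambda_j$ of $L$. Thus $u(R,\lambda)=\prod_j(1+\lambda/\lambda_j)$, and
\begin{equation}\label{eq:zL}
\zeta_L(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty\lambda^{-s-1}\log u(R,\lambda)\,d\lambda,\qquad\tfrac12<\Rea s<1 .
\end{equation}
The function $\psi=(f/a)^{1/2}u$ solves $\psi''=\big((\nu^2-\frac14)r^{-2}+q+\lambda\big)\psi$. In case (C) we have $q=0$. In case (Z) we have $q=O(1/r)$ and $\nu>0$. For $q=0$ the solution is the modified Bessel function
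\[
\psi_0=\Gamma(\nu+1)(2/\sqrt\lambda)^\nu\sqrt r\,I_\nu(\sqrt\lambda\,r).
\]
In general, $\psi/\psi_0$ solves a Volterra equation whose kernel is bounded by $|q(r)|\,r\,(I_\nu K_\nu)(\sqrt\lambda\,r)\le C/(1+\sqrt\lambda\,r)$. So $\psi/\psi_0=1+O(\lambda^{-1/4})$, and as $\lambda\to\infty$,
\begin{gather*}
\log u(R,\lambda)=R\sqrt\lambda-\Big(\frac\nu2+\frac14\Big)\log\lambda+d+O(\lambda^{-1/4}),\\
d=\log\big(2^\nu\Gamma(\nu+1)\big)+\tfrac12\big(\log a-\log2\pi-\sigma_0(0)\big).
\end{gather*}
By \eqref{eq:zL}, $\zeta_L$ is regular and $\zeta_L'(0)=d$. Adding twice the half-strip value gives \eqref{eq:cyl}.
\end{proof}

\section{Polyakov formula for surfaces with cusps and horns}\label{s:pol}

We show that
\[
\mathcal F(g)=\cD(g)-S(g)-\sum_pB_p(g)
\]
is unchanged by two operations: multiplying $g$ by a decaying conformal factor, and exchanging one end for another.

\subsection{Heat trace estimates}

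\begin{lemma}\label{lem:poly}
If $g$ is admissible, then $\Delta_g$ has discrete spectrum, and for some $N$ we have $\Tr e^{-t\Delta_g}=O(t^{-N})$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The claim is equivalent to a bound $\lambda_j\ge j^{\delta}$ for some $\delta>0$ and all large $j$. By the min-max principle, it is insensitive to bounded conformal factors, so we may assume $\rho=0$ on the ends.

Choose cutoffs with $\chi_0^2+\sum_p\chi_p^2=1$, where $\chi_0$ is supported in $M_2$ and $\chi_p$ in the open end $Q_p$. Then
\[
\int|\nabla u|^2\ge\sum_i\int|\nabla(\chi_iu)|^2-C\int u^2 .
\]
So $\lambda_j+C$ is at least the $j$th Dirichlet eigenvalue of the disjoint union of $M_2$ and the $Q_p$. The zeta function of this union converges for large $s$ by Proposition \ref{prop:model}.
\end{proof}

If $\pa M=\emptyset$, the area is finite and the kernel of $\Delta_g$ consists of the constants, because the cutoffs $\chi(x/X)$ have energy $O(1/X)$. If $\pa M\neq\emptyset$, the kernel is trivial.

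We shall use the standard local heat trace expansion \cite{BG}. If $\psi$ is supported in a compact region where the metric and the boundary are smooth, then for $t\le1$,
\begin{gather}
\Tr(\psi e^{-t\Delta_g})=a_0(\psi)t^{-1}+a_1(\psi)t^{-1/2}+a_2(\psi)+O(t^{1/2}),\label{eq:local}\\
a_2(\psi)=\frac1{24\pi}\int_M\psi\Scal_gdA_g+\int_{\pa M}\Big(\frac{\psi\kappa_g}{12\pi}+\frac{\pa_n\psi}{8\pi}\Big)ds_g .\notag
\end{gather}
The coefficients and the error constant are bounded by a fixed $C^N$ norm of $\psi$. This is uniform over metrics that are uniformly positive and $C^\infty$-bounded on a fixed neighborhood of the region, whatever the geometry elsewhere.

\subsection{Differentiating the family of zeta functions}

Suppose that $g$ and $e^{2\varphi}g$ are admissible with the same $\alpha_p$, that $\varphi$ has a limit $\varphi(p)$ at each end, and that $\nabla\varphi=O(x^{-1-\delta})$. Recall that
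\[
\Scal_gdA_g=(\Scal_{\hat g}+2\Delta_{\hat g}\sigma)dA_{\hat g},\qquad \kappa_gds_g=(\kappa_{\hat g}+\pa_n\sigma)ds_{\hat g}.
\]
On the ends both densities are $O(x^{-1-\delta})$, hence integrable. Green's formula on $M_X$, together with $\pa_x\sigma\to-\alpha_p$, gives
\begin{equation}\label{eq:green}
S(e^{2\varphi}g)-S(g)=\cP_g(\varphi)-\sum_p\frac{\alpha_p|Y_p|}{6\pi}\varphi(p).
\end{equation}

\begin{prop}\label{prop:decay}
Let $g$ be admissible, and let $\varphi$ be smooth on $M$ with $\varphi=O(\ee(x))$ on each end. Put $h=e^{2\varphi}g$. Then $\zeta_h-\zeta_g$ is regular. If $\zeta_g$ is regular, then $\mathcal F(h)=\mathcal F(g)$.
\end{prop}

\begin{proof}
Let $g_u=e^{2u\varphi}g$ for $0\le u\le1$, and let $\Pi_u$ be the projection onto $\ker\Delta_{g_u}$. Perturbation theory for the problem $\Delta_g\psi=\lambda e^{2u\varphi}\psi$ gives $\pa_u\lambda=-2\lambda\int\varphi\psi^2dA_{g_u}$ along normalized eigenbranches. By Lemma \ref{lem:poly}, for large $\Rea s$,
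\begin{equation}\label{eq:du}
\pa_u\zeta_{g_u}(s)=\frac{2s}{\Gamma(s)}\int_0^\infty t^{s-1}\Tr\big(\varphi(e^{-t\Delta_{g_u}}-\Pi_u)\big)\,dt .
\end{equation}
Use a partition of unity to write $\varphi$ as a compactly supported function plus, on each end, a sum $\sum_{m\ge2}\varphi_m$. Here $\varphi_m$ is supported in $|x-m|\le1$ and has $C^N$ norm $O(\ee(m))$. The compactly supported part is covered by \eqref{eq:local}.

Put $t_m=e^{2\sigma_0(m)}$. These numbers are bounded above. They decay at most exponentially in case (C) and at most polynomially in case (Z). Hence $\sum_m\ee(m)t_m^{-2\eta}<\infty$ for some $\eta\in(0,\frac12)$.

The metrics $t_m^{-1}g_u$ on $|x-m|\le2$ are uniformly positive and $C^\infty$-bounded. So for $t\le t_m$, \eqref{eq:local} gives
\[
\Tr\big(\varphi_m(e^{-t\Delta_{g_u}}-\Pi_u)\big)=\sum_{j=0}^2a_{j,m}(t/t_m)^{j/2-1}+O\big(\ee(m)(t/t_m)^{1/2}\big).
\]
Here $a_{j,m}=O(\ee(m))$, and $a_{2,m}=a_2(\varphi_m)-\Tr(\varphi_m\Pi_u)$, with $a_2$ computed for $g_u$.

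Let $\lambda_*>0$ be a lower bound for the positive eigenvalues of all the $g_u$. For $t\ge t_m$, the eigenfunction expansion bounds the same trace by
\[
\|\varphi_m\|_\infty\,e^{-\lambda_*(t-t_m)}\Tr\big(1_{\{|x-m|\le1\}}e^{-t_m\Delta_{g_u}}\big)\le C\ee(m)e^{-\lambda_*(t-t_m)} .
\]
Its Mellin transform is therefore $\sum_ja_{j,m}t_m^s/(s+\frac j2-1)$ plus a function that is holomorphic in $\Rea s>-\eta$ and locally $O(\ee(m)t_m^{-2\eta})$. We may sum over $m$, uniformly in $u$.

Thus the integral in \eqref{eq:du} continues meromorphically to $\Rea s>-\eta$. At $0$ it has at most a simple pole, with residue $a_2(\varphi)-\Tr(\varphi\Pi_u)$. By Green's formula, $2a_2(\varphi)=\pa_u\cP_g(u\varphi)$. If $\pa M=\emptyset$, then $2\Tr(\varphi\Pi_u)=\pa_u\log A_{g_u}$.

Integrating in $u$ shows that $\zeta_h-\zeta_g$ is regular, and that $\cD(h)-\cD(g)=\cP_g(\varphi)$ when $\zeta_g$ is regular. The profiles are unchanged, so \eqref{eq:green} completes the proof.
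\end{proof}

\subsection{Exchanging an end}

\begin{prop}\label{prop:exch}
Let $Q=\{x>0\}$ be one end and let $K=\{x\ge1\}\subset Q$. Let $g,h$ be admissible metrics that agree outside $K$ and have $\rho=0$ on $Q$. Then $\zeta_h-\zeta_g$ is regular. If $\zeta_g$ is regular, then $\mathcal F(h)=\mathcal F(g)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:model}, the change in $S+B_p$ equals $\zeta_{Q,h}'(0)-\zeta_{Q,g}'(0)$, since the terms at $x=0$ cancel. So it suffices to show that $\zeta_h-\zeta_g$ is regular and that
\begin{equation}\label{eq:exch}
\cD(h)-\cD(g)=\zeta_{Q,h}'(0)-\zeta_{Q,g}'(0).
\end{equation}

First let $\pa M\ne\emptyset$. Write $Z_U(t)=\Tr e^{-t\Delta_{U,g}}$ and
\[
E_g=Z_M-Z_Q-Z_{M\setminus K}+Z_{Q\setminus K}.
\]
This function decays exponentially as $t\to\infty$. We claim that $E_g=O(t^\infty)$ as $t\downarrow0$.

Let $U_1\subset U_2$ be open, and put $P_i=e^{-t\Delta_{U_i}/2}$. Let $\chi$ be the indicator function of a set from which $U_2\setminus U_1$ can be reached only by crossing a fixed compact collar. The probability of such a crossing in time $t$ is $O(t^\infty)$. So $\chi(P_2-P_1)$ has norm $O(t^\infty)$ on $L^\infty$. It has norm at most $1$ on $L^1$, hence norm $O(t^\infty)$ on $L^2$. By the symmetry of the kernels and Lemma \ref{lem:poly},
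\[
\Tr\chi(P_2^2-P_1^2)=\Tr\chi(P_2-P_1)(P_2+P_1)=O(t^\infty).
\]
On $\{x\ge\frac12\}\subset Q$, apply this to $Q\subset M$ and to $Q\setminus K\subset M\setminus K$. On the rest of $M$, apply it to $M\setminus K\subset M$ and to $Q\setminus K\subset Q$. This proves the claim.

It follows that $\int_0^\infty t^{s-1}E_g\,dt$ is entire. By \eqref{eq:loop} and inclusion-exclusion, its value at $s=0$ is the $\mu$-mass of the loops that meet both $K$ and $M\setminus Q$. This mass is the same for $g$ and $h$. So are $Z_{M\setminus K}$ and $Z_{Q\setminus K}$. Therefore
\begin{equation}\label{eq:s2}
(\zeta_h-\zeta_g)-(\zeta_{Q,h}-\zeta_{Q,g})=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(E_h-E_g)\,dt
\end{equation}
is entire and $O(s^2)$ at $0$. This gives regularity and \eqref{eq:exch}.

Now let $\pa M=\emptyset$. Choose a smooth $V\ge0$ with compact support in $M\setminus\overline Q$ and $\int V\,dA_g=1$. For $\eps>0$, let $\zeta_{g,\eps}$ be the zeta function of $\Delta_g+\eps V$. The weight $e^{-L_{\eps V}}$ in \eqref{eq:loop} is the same for $g$ and $h$. So the argument above shows that $(\zeta_{h,\eps}-\zeta_{g,\eps})-(\zeta_{Q,h}-\zeta_{Q,g})$ is entire and $O(s^2)$.

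The lowest eigenvalue of $\Delta_g+\eps V$ is $\lambda_0(\eps)=\eps/A_g+O(\eps^2)$. Consider
\[
\big(\Tr e^{-t(\Delta_g+\eps V)}-e^{-t\lambda_0(\eps)}\big)-\big(\Tr e^{-t\Delta_g}-1\big).
\]
For $t\le1$ this is $-\eps/4\pi+O(\eps t)$, because
\[
\pa_\eps\Tr e^{-t(\Delta_g+\eps V)}=-t\Tr\big(Ve^{-t(\Delta_g+\eps V)}\big)=-\frac1{4\pi}+O(t).
\]
For $t\ge1$ it is $O(\eps e^{-ct})$ for some $c>0$, because each eigenvalue moves by $O(\eps)$. Hence $\zeta_{g,\eps}-\zeta_g$ is regular, and its derivative at $0$ is $-\log\eps+\log A_g+O(\eps)$. The same holds for $h$. Subtracting and letting $\eps\to0$ gives \eqref{eq:exch}.
\end{proof}

\subsection{Proofs of the Polyakov formulas}

\begin{proof}[Proof of Theorem \ref{t:general}]
Start from any admissible metric. By the operation of Proposition \ref{prop:decay}, we arrange that $\rho=0$ on every end. By that of Proposition \ref{prop:exch}, we replace each profile in turn by one that agrees with it on $[0,1]$ and equals $-2\log x$ for $x\ge2$. Such a profile is of type (Z), with $k=2$ at an interior point.

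Any two metrics obtained in this way differ by a compactly supported conformal factor, to which Proposition \ref{prop:decay} applies. So any two admissible metrics are joined by a finite chain of the two operations. A metric that is smooth on $\Sigma$ has a regular zeta function. Hence every admissible metric does, and $\mathcal F$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
By Proposition \ref{prop:normal}, $g$ and $h=e^{2\varphi}g$ are admissible and \eqref{eq:green} applies. By Theorem \ref{t:general}, formula \eqref{eq:int} holds with
\[
c_p(\varphi)=B_p(h)-B_p(g)-\frac{\alpha_p|Y_p|}{6\pi}\varphi(p).
\]
At a corner, $\alpha=\gamma/\pi$ and $c$ increases by $\varphi(p)$. Thus
\[
c_p(\varphi)=\Big(\frac{\alpha+\alpha^{-1}}{12}-\frac\alpha6\Big)\varphi(p)=\frac{\pi^2-\gamma^2}{12\pi\gamma}\varphi(p).
\]
At a cone point we get twice the middle expression, with $\alpha=\gamma/2\pi$.

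At a cusp, the profile of $h$ is $\log(w/\pi)+\varphi_0$, and $dx=-\pi\,dr/w$. So
\[
W_h(s)=\pi\int_0^{r_0}e^{2s\varphi_0}\Big(\frac w\pi\Big)^{2s}\frac{dr}w .
\]
Recall that $w/r^k$ is smooth and positive. For smooth $\psi$, Taylor expansion at $r=0$ shows that $\int_0^{r_0}\psi\,(w/\pi)^{2s}dr/w$ is meromorphic with simple poles, and that its residue at $s=0$ is $\frac1{2k}\Res(\psi/w)$. Writing $e^{2s\varphi_0}=1+2s\varphi_0+O(s^2)$, we get
\[
W_h(s)-W_g(s)=\frac\pi k\Res\frac{\varphi_0}w+O(s).
\]
Thus $W_{-1}$ is unchanged, and $\beta$ increases by $\frac\pi{12k}\Res(\varphi_0/w)$.

At a horn the same computation applies with $w=\ell/2$. The new radial variable is $\int_0^re^{\varphi_0}$, so $k$ is unchanged and $a$ is multiplied by $e^{(1-k)\varphi(p)}$. This gives the stated value of $c_p$.

The variational formula follows by differentiating \eqref{eq:int} and applying Green's formula. The flux through $x=X$ tends to zero, because $\nabla\varphi_u\to0$ on the ends.
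\end{proof}

\begin{proof}[Proof of Corollary \ref{c:crescent}]
Take $M=\R\times[0,\pi]$ and $\hat g=|dz|^2$, with ends $x\ge0$ and $x\le0$. (One may equally use $\pm x\ge1$ to make them disjoint; the changes in $S$ and $B_p$ cancel.) We find the constant $\mathcal F$ from the unit disk, for which $\sigma=-\log(\cosh x+\sin y)$. At both ends $\alpha=1$ and $c=\log2$. Since $\zeta_B(s;1)=\zeta_R(s-1)$, we have $B_p=\zeta_R'(-1)-\frac1{24}+\frac14\log2\pi$.

The function $\sigma$ is harmonic. Green's formula and $\int_\R\frac{\log\cosh x}{\cosh x}dx=\pi\log2$ give $S=\frac12-\frac13\log2$. On the other hand, \eqref{eq:cyl} with $\sigma_0=-x$ gives
\[
\cD=2\zeta_R'(-1)+\tfrac5{12}+\tfrac12\log2\pi-\tfrac13\log2
\]
for the unit disk. Hence $\mathcal F=0$.

The map $z\mapsto\lambda/(z+iy_0)$, with $\lambda,y_0>0$, sends the strip onto the crescent with $2R_1=\lambda/y_0$ and $2R_2=\lambda/(y_0+\pi)$. Here $\sigma=\log\lambda-2\log|z+iy_0|$, so we may take $\sigma_0=\log\lambda-2\log x$ for $x\ge1$ on both ends. Then $W(s)=1+(4s-1)^{-1}+O(s)=O(s)$, so $B_p=0$. The two integrals of $\pa_n\sigma$ are $2\pi$ and $-2\pi$. Therefore
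\[
\cD=S=\frac1{12\pi}\int_0^\pi\!\!\int_\R\frac{4\,dx\,dy}{x^2+(y+y_0)^2}=\frac13\log\frac{R_1}{R_2}.\qedhere
\]
\end{proof}

\section{Cusps of infinite order}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
If all cusps have finite order, Theorem \ref{t:smooth} applies. Suppose that one has infinite order. Let $A$ and $L$ be the area and perimeter of $\Omega$, and put
\[
E(t)=\Tr e^{-t\Delta_\Omega}-\frac A{4\pi t}+\frac L{8\sqrt{\pi t}} .
\]
We may assume that the ambient surface $N$ is closed. For each side $\Gamma_i$, choose a smoothly bounded domain $D_i$ lying on the same side of $\Gamma_i$ as $\Omega$, whose boundary contains a slight extension of $\Gamma_i$. We use the standard estimates \cite{MS}
\begin{equation}\label{eq:layer}
H_N(t,q,q)=\frac1{4\pi t}+O(1),\qquad (H_N-H_{D_i})(t,q,q)=\frac{e^{-n^2/t}}{4\pi t}+O(t^{-1/2}),
\end{equation}
where $n$ is the distance from $q\in D_i$ to $\pa D_i$. Put $R=t^{2/5}$. Bridges from $q$ to $q$ of duration $t$ that leave the ball $B(q,R)$ have mass $O(t^\infty)$. Let $T_i$ be the collar $0<n<R$ over $\Gamma_i$, on the side of $\Omega$.

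\emph{Upper bound.} Fix $\eps>0$. On the parts of the $T_i$ at distance more than $\eps$ from the vertices, $H_\Omega=H_{D_i}+O(t^\infty)$ on the diagonal. Elsewhere we use $H_\Omega\le H_N$. By \eqref{eq:layer}, $\limsup_{t\to0}\sqrt t\,E(t)\le C\eps$. Hence this upper limit is at most $0$.

\emph{Lower bound.} The points within $2R$ of a vertex contribute $O(R^2/t)=O(t^{-1/5})$ to any of the traces. Let $q\in\Omega$ be any other point. A bridge that stays in $B(q,R)$ and leaves $\Omega$ does so first through some $\Gamma_i$, from the inner side. Then $q\in T_i$, and the bridge leaves $D_i$. Therefore
\[
H_\Omega(t,q,q)\ge H_N(t,q,q)-\sum_{i:\,q\in T_i}(H_N-H_{D_i})(t,q,q)-O(t^\infty).
\]
By \eqref{eq:layer}, the integral of $H_N-H_{D_i}$ over all of $T_i$ is $|\Gamma_i|/(8\sqrt{\pi t})+O(t^{-1/10})$. But we integrate only over $T_i\cap\Omega$. At our cusp this omits the set $\{0<r<r_0,\ w(r)<n<R\}$. Keeping only $\sqrt t<n<2\sqrt t$ in the omitted set, we find, for some $c>0$ and small $t$,
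\[
E(t)+Ct^{-1/5}\ge c\,t^{-1/2}\,\big|\{r\in(0,r_0):w(r)\le\sqrt t\}\big| .
\]
For every $j$ we have $w(r)\le C_jr^j$. So the right side is at least $c_jt^{-1/2+1/(2j)}$, with $c_j>0$.

Increase $C$ so that $E(t)+Ct^{-1/5}\ge0$ on $(0,1]$, and put
\[
G(s)=\int_0^1t^{s-1}\big(E(t)+Ct^{-1/5}\big)\,dt .
\]
By the two bounds, the abscissa of convergence of $G$ is exactly $\frac12$, and $(s-\frac12)G(s)\to0$ as $s\downarrow\frac12$. By Landau's theorem \cite[Ch.~II, \S5]{Wid}, the Mellin transform of a nonnegative function is singular at its abscissa of convergence. By the limit just noted, this singularity is not a pole. Since $\Gamma(s)\zeta_\Omega(s)-G(s)$ is meromorphic in the whole plane, the theorem follows.
\end{proof}

\appendix
\section{Conformal coordinates at a singular point}\label{s:app}

\begin{lemma}\label{lem:iso}
Let $\ee(x)$ be $e^{-\delta x}$ or $x^{-1-\delta}$, with $0<\delta<1$. Let $G=dx^2+dy^2+O(\ee)$ be a metric on a half-strip or half-cylinder, with the bound holding for all derivatives. Then near infinity there is a conformal coordinate $\tilde z$ for $G$, with values in a half-strip or half-cylinder of the same width, such that
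\[
\tilde z-z=O\Big(\int_x^\infty\ee\Big),\qquad d\tilde z-dz=O(\ee).
\]
\end{lemma}

\begin{proof}
Let $\mathsf A=\sqrt{\det G}\,G^{-1}$. Cut off $\mathsf A-I$ so that it is supported in $x\ge x_1$, with $x_1$ large, and regard it as defined on $\R\times Y$. Let $\Pi$ be the orthogonal projection of $L^2$ vector fields onto the closure of the gradients of functions with compact support in the interior.

On the Fourier mode of frequency $n\ge1$ in $y$, the projection $\Pi$ is a constant matrix plus a convolution in $x$ whose kernel is $O(ne^{-n|x|})$. On the zero mode it is a constant matrix. Fix $\delta'\in(\delta,1)$. By Schur's test, $\Pi$ is bounded in the norms $\|e^{-\delta'|x-x_0|}\,\cdot\,\|_{L^2}$, uniformly in $x_0$.

For large $x_1$, the equation $U=-\Pi\big((\mathsf A-I)(\nabla y+U)\big)$ is therefore solved by a Neumann series, which converges in $L^2$ and in all these norms. We obtain
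\[
\|U\|_{L^2(|x-x_0|\le2)}\le C\big\|e^{-\delta'|x-x_0|}(\mathsf A-I)\big\|_{L^2}\le C\ee(x_0).
\]
We have $U=\nabla u$, where $u$ is single-valued and vanishes on the boundary of the strip. The function $\tilde y=y+u$ satisfies $\operatorname{div}(\mathsf A\nabla\tilde y)=0$. By local elliptic regularity, $U=O(\ee)$ with all derivatives.

The conjugate differential of $\tilde y$ is closed and equals $dx+O(\ee)$. On the cylinder its period is constant and $O(\ee)$, hence zero. So it equals $d\tilde x$ for a function $\tilde x$. After adjusting additive constants, $\tilde z=\tilde x+i\tilde y$ satisfies the stated bounds. It is $C^1$-close to the identity and preserves the boundary lines, so it is a diffeomorphism between neighborhoods of infinity.
\end{proof}

\begin{prop}\label{prop:normal}
A singular surface whose cusps have finite order is admissible, with the following profiles.
\begin{itemize}
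\item A corner is of type (C) with $\alpha=\gamma/\pi$. A cone point is of type (C) with $\alpha=\gamma/2\pi$.
\item A cusp is of type (Z), with $e^{\sigma_0}=w(r)/\pi$ and $dx=-\pi\,dr/w$. The same holds at a horn, with $w=\ell/2$.
\end{itemize}
If $\varphi$ is smooth up to $P$, then $\varphi=\varphi(p)+O(\ee)$ in case (C), and $\varphi=\varphi_0(r(x))+O(\ee)$ in case (Z). The metric $e^{2\varphi}g$ is admissible as well.
\end{prop}

\begin{proof}
It suffices to find coordinates in which $g=e^{2\sigma_0(x)}(dx^2+dy^2+O(\ee))$ and $\varphi$ has the stated form. Indeed, Lemma \ref{lem:iso} then supplies a conformal coordinate, and $\sigma_0(\tilde x)-\sigma_0(x)=O(\ee)$. In case (Z) this last bound uses $\sigma_0'=O(1/x)$. The same applies to $\varphi_0(r(x))$.

At a corner, $g=dr^2+r^2(1+O(r^2))d\theta^2$. Put $r=e^{-\alpha x}$ and $\theta=\theta_-+y(\theta_+-\theta_-)/\pi$. Then $g=\alpha^2r^2(dx^2+dy^2+O(r))$ and $\varphi=\varphi(p)+O(r)$.

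At the remaining points put $f=w/\pi$ or $f=\ell/2\pi$, define $r(x)$ by $dr=-f\,dx$, and regard $f$ as a function of $x$. If $k=1$, then $\log f=c-\alpha x+O(e^{-\alpha x})$. If $k>1$, then $r(x)^{k-1}$ is comparable to $1/x$ and $\pa_x=O(r^{k-1})\,r\pa_r$. Hence
\[
f=O\big(x^{-1-1/(k-1)}\big),\qquad \pa_x^jf=O(fx^{-j}),\qquad \pa_x^j\log f=O(x^{-j})\quad(j\ge1).
\]
The function $W(s)=\int_0^{r_0}f^{2s-1}dr$ is meromorphic with simple poles, by Taylor expansion at $r=0$. So $\sigma_0=\log f$ is of type (Z), and so is $\log f+\varphi_0$.

At an interior point, let $y(r,\theta)$ be arc length on the circle at $r$, normalized to have total $2\pi$. It is smooth up to $r=0$, and
\[
g=dr^2+f^2(dy-\pa_ry\,dr)^2=f^2\big(dx^2+dy^2+O(f)\big),\qquad \varphi=\varphi_0(r)+O(f).
\]

At a cusp, use Fermi coordinates along the chosen side. Then $g=dn^2+(1+O(n))dr^2$ on $0\le n\le w(r)$. With primes denoting $x$-derivatives, define $(x,y)$ by
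\[
r=r(x)+\tfrac12y^2f'(x),\qquad n=y\,w(r)/\pi .
\]
Since $r=r(x)(1+O(x^{-2}))$, this is a diffeomorphism for large $x$, and $w(r)/\pi=f(x)(1+O(x^{-2}))$. Up to errors $O(fx^{-2})$, with all derivatives,
\[
dr=-f\,dx+yf'\,dy,\qquad dn=yf'\,dx+f\,dy .
\]
The mixed terms in $dr^2+dn^2$ cancel, and $f'^2=O(f^2x^{-2})$. Hence
\[
g=f^2\big(dx^2+dy^2+O(x^{-2})+O(f)\big),\qquad \varphi=\varphi_0(r(x))+O(f).\qedhere
\]
\end{proof}

\end{document}
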